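\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\hofib}{hof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kinf}{\mathrm{K}^{\mathrm{inf}}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\GW}{\mathrm{GW}}
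\newcommand{\Lq}{\mathrm{L}^{q}}
\newcommand{\Ls}{\mathrm{L}^{s}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\KRR}{K\mathbb{R}}
\newcommand{\kR}{k\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CP}{\mathbb{C}P^{\infty}_{-1}}
\newcommand{\LK}{L_{K(1)}}

\begin{document}
\begin{center}\LARGE{Real Tate--Poitou duality and the involution on the algebraic $K$-theory of the sphere spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

\begin{quote}
\textsc{Abstract}. We determine the fiber of the $2$-adic cyclotomic trace, together with its coherent duality involution, for the ring of integers of every number field. The answer is an equivariant Anderson duality. Its $K(1)$-localization refines $K$-theoretic Tate--Poitou duality, and its Tate construction is a duality between quadratic and symmetric $L$-theory. For the integers, and hence for every simply connected space, the fiber is an explicit extension of a shift of Atiyah's connective Real $K$-theory by a twist of $ko$. We deduce a Real version of Rognes' description of the smooth Whitehead spectrum of a point. We also express the $2$-adic quadratic Grothendieck--Witt theory of simply connected spaces in terms of topological cyclic homology and topological $K$-theory.
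\end{quote}

\section*{Introduction}

Hesselholt and Madsen introduced Real algebraic $K$-theory in \cite{HM} in order to apply trace methods to $K$-theory together with its duality involution. Dotto \cite{Dotto} built an equivariant calculus for this purpose, and showed that the Real $K$-theory of split square zero extensions is analytic, with Real MacLane homology as derivative. The geometric aim of this program, stated for instance in \cite{Hog}, is to determine the involution on Waldhausen's spectrum $\K(\Sph[\Omega M])$. By Weiss and Williams \cite{WW1},\cite{WW3} this involution and $L$-theory govern the automorphisms of a manifold $M$ in a stable range.

The cyclotomic trace divides the problem in two. The involution on the target $\TC(\Sph[\Omega M])$ was calculated by H{\o}genhaven \cite{Hog}, see also \cite{DMP}. The other part is the fiber
\[\Kinf=\hofib\big(\K\longrightarrow\TC\big)\]
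which by the Dundas--Goodwillie--McCarthy theorem is $\Kinf(\Z)$ whenever $M$ is simply connected. Away from $2$ an involution is just a decomposition into two eigenspectra, and it has been studied in this form in \cite{FH} and \cite{ME}. At the prime $2$ it consists of infinitely many coherence data, and the homotopy orbits depend on all of them. The $2$-adic spectrum $\Kinf(\Z)$ was calculated by Rognes \cite{Rognes} without its involution. The present paper determines the involution.

All $K$-theory and $\TC$ spectra are completed at $2$. We write $\sigma$ for the sign representation and $\I$ for the $\Z_2$-Anderson dual. The following is proved in Sections \ref{secduality} and \ref{sectate}.

\begin{thmA} Let $\OO$ be the ring of integers of a number field. There is an equivalence of spectra with involution
\[\Kinf(\OO)\simeq\Sigma^{-\sigma}\,\I\big(\LK\K(\OO)/\K(\OO)\big)\]
On Tate constructions it induces an equivalence $\Lq(\OO)^{\wedge}_2\simeq \I\,\Ls(\OO)$ between quadratic $L$-theory and the Anderson dual of symmetric $L$-theory.
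\end{thmA}

After $K(1)$-localization and without the involution, this is the $K$-theoretic Tate--Poitou duality of Blumberg and Mandell \cite{BM}. It was established at the prime $2$ by Cho \cite{Cho}, following \cite{BMY}, and Cho's theorem is an input to our proof. For $\OO=\Z$ the duality in $L$-theory was found, integrally, by Hebestreit, Land and Nikolaus \cite{HLN}. Theorem $A$ extends it $2$-adically to all number fields, and shows that the two dualities come from a single equivalence.

For the integers the answer can be written in terms of topological $K$-theory. Let $KO$ and $ko$ have the trivial involution, and let $\KRR$ and $\kR$ be $KU$ and $ku$ with complex conjugation. The following is proved in Section \ref{secZ}.

\begin{thmB} There is a cofiber sequence of spectra with involution
\[\Sigma^{3\sigma}ko\longrightarrow\Kinf(\Z)\stackrel{q}{\longrightarrow}\Sigma^{-2}\kR\stackrel{\delta}{\longrightarrow}\Sigma^{1+3\sigma}ko\]
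Up to equivariant homotopy, $\delta$ is the unique lift to connective covers of the $(1-\sigma)$-fold suspension of the Anderson dual of $(\psi^3-1)\circ c\colon KO\to\KRR$, where $c$ is complexification.
\end{thmB}

Forgetting the involution gives Rognes' sequence. On Tate constructions the sequence splits the surgery obstruction groups of $\Z$ into the signatures, which come from $ko$, and the Arf invariants, which come from $\kR$ (Remark \ref{remarf}).

The next result applies to $\Sph[\Omega X]$ for every simply connected space $X$. In that case $\GW^q$ is the combination of $L$-theory and $A$-theory introduced by Weiss and Williams, in its quadratic form. We let $\Wh=\K(\Sph)/\Sph$ be the smooth Whitehead spectrum of a point. The theorem is proved in Section \ref{secspaces}.

\begin{thmC} Let $A$ be a connective ring spectrum with duality (Definition \ref{defduality}) such that $\pi_0A=\Z$.
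\begin{enumerate}[label=\emph{\arabic*)}]
\item There is a cofiber sequence of spectra with involution
\[\hofib(\delta)\longrightarrow\K(A)\longrightarrow\TC(A)\]
\item There is a cofiber sequence of spectra
\[\hofib(\delta)^{h\Z/2}\longrightarrow\GW^q(A)^{\wedge}_2\longrightarrow\TC(A)_{h\Z/2}\]
\item Let $\CP$ have the complex conjugation action. There is an equivariant map $\theta\colon\Sigma^{1+\sigma}\CP\to\kR$, which is an isomorphism on $\pi_0$, whose cofiber $P$ sits in a cofiber sequence of spectra with involution
\[\Sigma^{3\sigma}ko\longrightarrow\Wh\longrightarrow\Sigma^{-2}P\]
\end{enumerate}
\end{thmC}

As an application we describe the cohomology of $\Wh_{h\Z/2}$ in Corollary \ref{corcoh}.

The main step is a rigidity statement, which avoids constructing the coherence data by hand. By Cho's theorem the Anderson dual of $\LK\Kinf(\Z)$ is, up to a shift, a free module of rank one over $\LK\K(\Z)$. We show in Proposition \ref{rigidity} that such a module has only four compatible involutions. The Tate construction distinguishes them, and it can be calculated because the Witt ring of $\Q_2$ is torsion.

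Two things are not proved here. First, the boundary maps of the sequences in Theorem $C$ are not identified, so that theorem determines the middle terms only up to these extensions. Second, we do not prove a general Real Dundas--Goodwillie--McCarthy theorem. Harpaz, Nikolaus and Shah have announced that the geometric fixed points of Real topological cyclic homology are normal $L$-theory (see \cite{CDH4}). Proposition \ref{tate} is what their result predicts for number rings. We prove it directly, and nothing below depends on their work.

\tableofcontents

\section{Preliminaries on spectra with involution}

\subsection{Conventions about involutions and Anderson duality}\label{secconv}

A spectrum with involution is a functor from $B\Z/2$ to the $\infty$-category of spectra. We write $X^h$, $X_h$ and $X^t$ for its homotopy fixed points, homotopy orbits and Tate construction. The spectrum $X^t$ is the geometric fixed points of the Borel complete genuine $\Z/2$-spectrum associated to $X$. The inclusion $a\colon S^0\to S^\sigma$ is non-equivariantly null, and it induces an equivalence $X^t\simeq(\Sigma^\sigma X)^t$. Homotopy groups and Postnikov truncations refer to the underlying spectrum. All spectra are $2$-completed, except for $L$-spectra, Grothendieck--Witt spectra and Tate constructions. If $X$ is bounded below, $X^t$ is $2$-complete and depends only on the completion of $X$ \cite[I.2.9]{NS}. If $X$ is $K(1)$-local, $X^t$ is rational \cite{HoSa}.

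The Anderson dual is $\I X=\map(X,\I)$, where $\I$ is the $\Z_2$-Anderson dual of the sphere. It vanishes on rational spectra. If the homotopy groups of $X$ are finitely generated $\Z_2$-modules, then $X\simeq\I\I X$ and there are exact sequences
\begin{equation}\label{uct}
0\to\Ext_{\Z_2}(\pi_{-n-1}X,\Z_2)\to\pi_n\I X\to\Hom_{\Z_2}(\pi_{-n}X,\Z_2)\to0
\end{equation}

We use the following standard facts about topological $K$-theory, see \cite{Atiyah}, \cite{GM} and \cite{HS}. We have $\KRR^h\simeq KO$ and $\KRR^t\simeq\ast$. In particular complexification $c\colon KO\to\KRR$ and realification $r\colon\KRR\to\KRR_h\simeq KO$ are equivariant. The group $\pi_nKO^t$ is $\Q_2$ if $4$ divides $n$, and zero otherwise. Finally there are equivariant equivalences
\begin{equation}\label{per}
\begin{gathered}
\Sigma^{1+\sigma}\KRR\simeq\KRR\simeq\Sigma^8\KRR\qquad\quad\Sigma^{4\sigma}KO\simeq\Sigma^4KO\\
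\I KO\simeq\Sigma^4KO\qquad\quad\I\KRR\simeq\Sigma^4\KRR
\end{gathered}
\end{equation}

\begin{lemma}\label{dualtate}
If $X$ is a bounded above spectrum with involution, then $(\I X)^t\simeq\Sigma\I(X^t)$.
\end{lemma}

\begin{proof}
For $V$ bounded above the natural map $(\I V)_h\to\I(V^h)$ is an equivalence. Indeed this holds with $B\Z/2$ replaced by a finite skeleton, and each homotopy group of either side is calculated on a finite skeleton. Now use the formulas $X^t\simeq\hocolim_n(\Sigma^{n\sigma}X)^h$ and $Z^t\simeq\holim_n\Sigma(\Sigma^{-n\sigma}Z)_h$ of \cite{GM}, the second one for the bounded below spectrum $Z=\I X$.
\end{proof}

\begin{lemma}\label{adiv}
Let $Z$ be a spectrum with involution such that $\pi_nZ=0$ for $n=0$ and for $n\geq2$. Let $g\colon S^\sigma\to Z$ be an equivariant map whose underlying class generates the $\Z_2$-module $\pi_1Z$. Then $g\circ a$ generates $\pi_0Z^h$.
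\end{lemma}

\begin{proof}
The cofiber sequence $\Z/2_+\to S^0\to S^\sigma$ gives an exact sequence $\pi_0(\Sigma^{-\sigma}Z)^h\to\pi_0Z^h\to\pi_0Z=0$. As $\Sigma^{-\sigma}Z$ has no homotopy in positive degrees, the first group injects into $\pi_1Z$. It is therefore generated by $g$.
\end{proof}

\subsection{The trace and $L$-theory}\label{sectrace}

A duality on a small stable $\infty$-category is a homotopy fixed point structure for the action $\mathcal{C}\mapsto\mathcal{C}^{op}$. It induces involutions on connective $K$-theory and, through the reflection of the circle, on $\TC$. These underlie Real $K$-theory and Real topological cyclic homology, and the cyclotomic trace is equivariant \cite{HM}. On this Borel level the equivariance, with all its multiplicative coherence, also follows because $\K$ is the initial lax symmetric monoidal additive invariant \cite{BGT}. For a commutative ring spectrum $A$ we use the duality $\map_A(-,A)$ on $\Perf(A)$. Then $\K(A)\to\TC(A)$ is a map of $E_\infty$-rings with involution, and $\Kinf(A)$ is a $\K(A)$-module with involution.

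\begin{defn}\label{defduality}
A ring spectrum with duality is a ring spectrum $A$ with a duality on $\Perf(A)$, together with a duality preserving structure on the functor $A\wedge(-)\colon\Perf(\Sph)\to\Perf(A)$.
\end{defn}

An anti-involution of $A$ gives such a structure. The main example is $\Sph[\Omega X]$ with the inversion of loops.

In the rest of the paper $\OO$ is the ring of integers of a number field $E$, and $S$ is the set of its primes above $2$. For $v$ in $S$ we write $\OO_v$, $E_v$ and $k_v$ for the completions and the residue field. We rely on the following results.

\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{dgm} A map of connective ring spectra which is an isomorphism on $\pi_0$ induces an equivalence on $\Kinf$ \cite{DGM}.
\item\label{hm} Let $B$ be a commutative local ring which is finite over the Witt vectors of a perfect field of characteristic $2$, and let $k$ be its residue field. Then $\K(B)\to\TC(B)$ is the connective cover, and $\Kinf(B)\simeq\Kinf(k)$ has only one homotopy group, the Frobenius coinvariants of $W(k)$ in degree $-2$ \cite{HM97}.
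\item\label{xi} There is a natural map $\Xi\colon\Lq\to\Ls\to\K^t$, and $\GW^q$ is the pullback of $\K^h\to\K^t\leftarrow\Lq$. On $\F_2$-algebras $\Xi$ is naturally $2$-periodic \cite{CDH2},\cite{CDH3}.
\item\label{lq} Quadratic $L$-theory does not change when a connective ring spectrum is replaced by $\pi_0$, nor when a complete local ring is replaced by its residue field. For a field $k$ algebraic over $\F_2$, the group $\Lq_n(k)$ is $k/\{x^2+x\}$ for even $n$ and zero for odd $n$ \cite{Wall},\cite{CDH3}.
\item\label{hlp} The map $\Ls(B)\to\K(B)^t$ is a $2$-adic equivalence for $B=\OO[\frac12]$ and $B=E_v$ by \cite{BKSO}, and for $B=\OO$ by \cite{CDH3}.
\end{enumerate}

Let $\Sph_W$ be the spherical Witt vectors of $\overline{\F}_2$ \cite[5.2.7]{Lurie}, with the action of $\Z$ by Frobenius. We write $A_W$ for the completion of $A\wedge\Sph_W$.

\begin{lemma}\label{unram}
Let $A$ be one of $\Sph$, $\OO$, $\OO_v$ or $k_v$. Then $\Lq(A_W)\simeq\ast$, and there is a natural equivariant equivalence $\TC(A)\simeq\K(A_W)^{h\Z}$ under $\K(A)$.
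\end{lemma}

\begin{proof}
The ring $\pi_0A_W$ is a finite product of local rings which are finite over $W(\overline{\F}_2)$. Hence $\Lq(A_W)$ vanishes by \ref{lq}, and $\K(A_W)\simeq\TC(A_W)$ by \ref{dgm} and \ref{hm}. We have $\THH(\Sph_W)\simeq\Sph_W$, and $\Sph\simeq\Sph_W^{h\Z}$ by the Artin--Schreier sequence. So $\THH(A)\to\THH(A_W)^{h\Z}$ is an equivalence, and the same holds for $\TC$ by exactness.
\end{proof}

\subsection{Non-equivariant Tate--Poitou duality}\label{seccho}

Let us set
\[Y(\OO)=\LK\K(\OO)\qquad Y_v=\LK\K(E_v)\qquad F(\OO)=\LK\Kinf(\OO)\]
and let $\lambda\colon\Kinf(\OO)\to F(\OO)$ be the localization map. We drop $\OO$ from the notation when it is clear. Since $\K(k_v)\simeq H\Z_2$ is $K(1)$-acyclic, the localization sequence and \ref{hm} give equivariant equivalences $Y\simeq\LK\K(\OO[\frac12])$ and $Y_v\simeq\LK\TC(\OO_v)$. Thus there is a fiber sequence of $Y$-modules with involution
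\[F\longrightarrow Y\longrightarrow\prod_{v\in S}Y_v\]
whose boundary map we denote $\partial$. By the Lichtenbaum--Quillen theorem the maps $\K(\OO[\frac12])\to Y$ and $\K(E_v)\to Y_v$ are isomorphisms on $\pi_n$ for $n\geq1$ and injective on $\pi_0$ (see \cite{RW}, \cite{CM}). The descent spectral sequence $H^s(-;\Z_2(j))\Rightarrow\pi_{2j-s}$ gives
\begin{equation}\label{lowY}
\pi_0Y=\Z_2\oplus H^2(\OO[\tfrac12];\Z_2(1))\qquad\quad\pi_{-1}Y=H^1(\OO[\tfrac12];\Z_2)
\end{equation}
and the same formulas for $Y_v$. The real places do not contribute to these two degrees. In filtrations $s\geq3$ the spectral sequence is a sum of copies of the one for $\KRR^h$, and there the classes of degree $0$ and $-1$ cancel by $d_3$-differentials between filtrations $s\geq3$.

\begin{theorem}[{\cite[Theorem 1.2 and its construction]{Cho}}]\label{cho}
There is a map $u\colon F(\OO)\to\Sigma^{-1}\I$ such that the pairing $F\wedge Y\to F\to\Sigma^{-1}\I$ is adjoint to an equivalence $F\simeq\Sigma^{-1}\I Y$. The composite $u\circ\partial$ is the Hasse invariant on $H^2(E_v;\Z_2(1))\subset\pi_0Y_v$. The map $u$ for $\OO$ is the transfer $F(\OO)\to F(\Z)$ followed by the map $u$ for $\Z$.
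\end{theorem}

To pass from $F$ to $\Kinf$ we need to know what $K(1)$-localization does in low degrees. Let $Q=Y/\K(\OO)$ and $C=F/\Kinf(\OO)$.

\begin{lemma}\label{low}
\begin{enumerate}[label=\emph{\arabic*)}]
\item $\pi_nQ=0$ for $n\geq2$, and $\pi_0Q$ is a free $\Z_2$-module. Moreover $\pi_1Q=\Z_2^S$, and $\pi_1Y\to\pi_1Q$ is given by the valuations and has finite cokernel.
\item $\pi_nC=0$ for $n\geq0$, and $\pi_{-1}C\cong\Z_2$ is generated by the image of any class of $H^2(E_v;\Z_2(1))$ of invariant $1$.
\item $\pi_n\Kinf(\OO)=0$ for $n<-2$, and $\pi_{-2}\Kinf(\OO)$ has a basis $\{\chi_v\}_{v\in S}$ such that $u(\lambda\chi_v\cdot y)=\pm v(y)$ for every $y$ in $\pi_1Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with 3). By \ref{hm} the lowest homotopy group of $\Kinf(\OO)$ is $\pi_{-2}=\bigoplus_v\pi_{-1}\TC(\OO_v)$. Let $B=(\OO_v)_W$. By Lemma \ref{unram} the map $\TC(\OO_v)\to Y_v$ is obtained by taking homotopy fixed points for $\Z$ of $\K(B)\to\LK\K(B)$. This last map is an isomorphism on $\pi_0$, because $B[\frac12]$ is a product of fields of cohomological dimension one. Hence $\pi_{-1}\TC(\OO_v)$ maps isomorphically onto the kernel of
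\[\pi_{-1}Y_v=H^1(E_v;\Z_2)\longrightarrow H^1(B[\tfrac12];\Z_2)\]
which is the group of unramified characters. Let $\chi_v$ correspond to the character with value $1$ on Frobenius. The product $\pi_{-1}Y_v\otimes\pi_1Y_v\to\pi_0Y_v$ is the cup product \cite{BM}, and the invariant of $\chi_v\cup y$ is $\pm v(y)$ by local class field theory.

The spectrum $Q$ is an extension of $Y/\K(\OO[\frac12])$ by $\bigvee_v\Sigma\K(k_v)$. Together with (\ref{lowY}) and the Kummer sequence, this shows that its homotopy groups in degrees $1$, $0$, $-1$ are
\[\Z_2^S\qquad\quad T_2\Br(\OO[\tfrac12])\qquad\quad H^1(\OO[\tfrac12];\Z_2)\]
and that the higher ones vanish. Here $T_2$ is the Tate module. The cokernel of $\pi_1Y\to\pi_1Q$ is a subgroup of the $2$-part of the class group. This proves 1).

In the same way $Q'=\prod_vY_v/\TC(\OO_v)$ has no homotopy above degree $1$, and in degrees $1$, $0$, $-1$ it has
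\[\Z_2^S\qquad\quad\bigoplus_vT_2\Br(E_v)\qquad\quad\bigoplus_vH^1(E_v;\Z_2)/\Z_2\chi_v\]
The map $Q\to Q'$ is an isomorphism on $\pi_1$. By the Brauer--Hasse--Noether theorem it is injective on $\pi_0$, and the sum of the invariants identifies the cokernel with $\Z_2$. It is injective on $\pi_{-1}$ since $E$ has no everywhere unramified $\Z_2$-extension. As $C$ is the fiber of $Q\to Q'$, this proves 2).
\end{proof}

\section{Real Tate--Poitou duality}

The goal of this section is Theorem $A$. We first classify the involutions on a free $Y(\Z)$-module of rank one. We then use the classification to make the map $u$ equivariant, remove the $K(1)$-localization, and finally calculate the Tate constructions of both sides.

\subsection{Rigidity of involutions}\label{secrigid}

The next statement is an equivariant form of B\"okstedt's description of $\K(\Z[\frac12])$. Its Hermitian counterpart is due to Berrick and Karoubi \cite{BK}.

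\begin{prop}\label{bok}
Let $\Z$ act on $\KRR$ by $\psi^3$. There is an equivalence of $E_\infty$-rings with involution $Y(\Z)\simeq KO\times_{\KRR}\KRR^{h\Z}$. In particular there is an equivariant fiber sequence
\[Y(\Z)\longrightarrow KO\stackrel{d}{\longrightarrow}\KRR\qquad\qquad d=(\psi^3-1)\circ c\]
\end{prop}

\begin{proof}
Choose a ring embedding of $W(\overline{\F}_3)$ in $\mathbb{C}$. By \cite{DF} and \cite{RW} the induced map
\[\LK\K(\Z[\tfrac12])\longrightarrow\LK\K(\mathbb{R})\times_{\LK\K(\mathbb{C})}\LK\K(\Z_3)\]
is an equivalence. It is induced by ring maps, so it is a map of $E_\infty$-rings with involution. By the theorems of Quillen, Gabber and Suslin, we have $\LK\K(W(\overline{\F}_3))\simeq\LK\K(\mathbb{C})\simeq KU$. Moreover $\LK\K(\Z_3)$ and $\LK\K(\mathbb{R})$ are the homotopy fixed points of Frobenius and of complex conjugation on this ring, respectively.

The space of $E_\infty$-automorphisms of $KU$ is the discrete group $\Z_2^\times$, detected on $\pi_2$ \cite{GH}. An action on $KU$ is therefore determined by its effect on $\pi_2=\Z_2(1)$. Frobenius acts there by $3$, and both duality and conjugation act by $-1$. This identifies $\LK\K(\mathbb{C})$ with $\KRR$, and $\LK\K(\Z_3)$ with $\KRR^{h\Z}$. It also shows that the joint action of $\mathrm{Gal}(\mathbb{C}/\mathbb{R})\times\Z/2$ on $KU$ is pulled back from $\{\pm1\}$, along a homomorphism which is bijective on each factor. So the residual involution on the fixed points $KO$ is trivial, and the map to $\KRR$ is $c$.
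\end{proof}

\begin{prop}\label{rigidity}
Let $M$ be a $Y(\Z)$-module with involution whose underlying module is free of rank one. Then $M\simeq\Sigma^{k(\sigma-1)}Y(\Z)$ for some $k$ in $\{0,1,2,3\}$.
\end{prop}

\begin{proof}
Let $M_{KO}$ and $M_{\KRR}$ be the base changes of $M$. The analogous statement for $KO$ is Proposition \ref{picKO} of the Appendix. After a twist by $\Sigma^{-k(\sigma-1)}$ we can therefore assume that $M_{KO}\simeq KO$ equivariantly, and so also that $M_{\KRR}\simeq\KRR$. Let $x$ in $\pi_0M_{KO}^h$ correspond to $1$.

Tensoring $M$ with the pullback of Proposition \ref{bok} gives an equivariant fiber sequence
\[M\longrightarrow M_{KO}\xrightarrow{(\psi-1)\circ c}M_{\KRR}\]
where $\psi$ is induced by the $Y(\Z)$-algebra automorphism $\psi^3$ of $\KRR$. The $\Z_2$-module $\pi_0M_{\KRR}$ is generated by the image of a non-equivariant generator of $M$, so $\psi$ acts on it as the identity. The forgetful map $\pi_0M_{\KRR}^h\to\pi_0M_{\KRR}$ is injective, since it is isomorphic to $\pi_0KO\to\pi_0KU$. Hence $(\psi-1)c(x)$ vanishes in $\pi_0M_{\KRR}^h$, and $x$ lifts to a class $\widetilde{x}$ in $\pi_0M^h$.

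Since $\pi_0Y(\Z)\to\pi_0KO$ is an isomorphism, the underlying class of $\widetilde{x}$ is a generator of $M$. The equivariant module map $Y(\Z)\to M$ defined by $\widetilde{x}$ is then an equivalence.
\end{proof}

\subsection{The equivariant duality}\label{secduality}

\begin{prop}\label{equivu}
The map $u$ of Theorem \ref{cho} for $\Z$ refines to an equivariant map $u\colon F(\Z)\to\Sigma^{-\sigma}\I$. The refinement can be chosen so that $u\circ\lambda$ is equivariantly null.
\end{prop}

\begin{proof}
The homotopy groups of $Y=Y(\Z)$ are finitely generated. By Theorem \ref{cho} the $Y$-module $\Sigma^{-\sigma}\I F$ is then non-equivariantly free of rank one, on the generator $u$. By Proposition \ref{rigidity} it is equivalent to $\Sigma^{k(\sigma-1)}Y$ for some $0\leq k\leq3$. Dualizing, we get
\[F\simeq\Sigma^{-\sigma-k(\sigma-1)}\I Y\qquad\mbox{and so}\qquad F^t\simeq\Sigma^k(\I Y)^t\]
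We show that $k=0$ by calculating both sides. By Proposition \ref{bok} and (\ref{per}), the spectrum $\I Y$ is the cofiber of a map $\Sigma^4\KRR\to\Sigma^4KO$. Hence $(\I Y)^t\simeq\Sigma^4KO^t$.

On the other hand the ring spectrum $(\LK\K(\Q_2))^t$ is zero. It is rational, being the Tate construction of a $K(1)$-local spectrum, and its unit is the image of the form $\langle1\rangle$, which has order $8$ in the Witt group $\Ls_0(\Q_2)$. It follows that $F^t\simeq Y^t\simeq KO^t$. The homotopy of $KO^t$ is non-zero exactly in the degrees divisible by $4$, so $k=0$.

Thus some generator of $\Sigma^{-\sigma}\I F$ is homotopy fixed. As $\pi_0Y=\Z_2$, a $\Z_2^\times$-multiple of it refines $u$.

For the second claim let $Z=\Sigma^{-\sigma}\I\Kinf(\Z)$, so that $u\lambda$ lies in $\pi_0Z^h$. By \ref{hm} the group $\pi_{-1}\Kinf(\Z)$ is the cokernel of $\K_0(\Z)\to\K_0(\Z_2)$, which is zero. By Lemma \ref{low} and (\ref{uct}), we get $\pi_nZ=0$ for $n=0$ and $n\geq2$, and $\pi_1Z=\Hom(\Z_2\chi_2,\Z_2)$.

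Duality acts on the pointed space $B(\Z[\frac12]^\times)$ by inversion, and $S^\sigma$ is $B\Z$ with the inversion action. The unit $2$ therefore defines an equivariant map $[2]\colon S^\sigma\to Y$. Let $g\colon S^\sigma\to Z$ be the product $[2]\cdot u$ precomposed with $\lambda$. It takes the value $\pm1$ on $\chi_2$ by part 3) of Lemma \ref{low}, so it generates $\pi_1Z$. By Lemma \ref{adiv} we have $u\lambda=m\,(g\circ a)$ for some $m$ in $\Z_2$. The map $\big(1-m([2]\circ a)\big)\cdot u$ has the same underlying class as $u$, and its composite with $\lambda$ is equivariantly null.
\end{proof}

\begin{proof}[Proof of Theorem $A$, first part]
By Hecke's theorem the inverse different $\Hom_{\Z}(\OO,\Z)$ is isomorphic to $N\otimes_{\OO}N$ for an invertible module $N$. The functor
\[t\colon\Perf(\OO)\longrightarrow\Perf(\Z)\qquad\qquad t(V)=V\otimes_{\OO}N\]
then preserves the dualities, since $\Hom_{\Z}(V\otimes_{\OO} N,\Z)\simeq\Hom_{\OO}(V,\OO)\otimes_{\OO} N$. Define $u_{\OO}=u\circ t\colon F(\OO)\to\Sigma^{-\sigma}\I$, with $u$ as in Proposition \ref{equivu}. This map is equivariant. Its underlying map is the one of Theorem \ref{cho} multiplied by the class of $N$, which is a unit of $\pi_0Y$ mapping to $1$ in each $\pi_0Y_v$. So $u_{\OO}$ induces an equivariant equivalence $F\simeq\Sigma^{-\sigma}\I Y$, and it has the local properties stated in Theorem \ref{cho} and Lemma \ref{low}.

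The pairing restricted to $\Kinf(\OO)\wedge\K(\OO)$ factors as
\[\Kinf(\OO)\wedge\K(\OO)\longrightarrow\Kinf(\OO)\stackrel{t}{\longrightarrow}\Kinf(\Z)\stackrel{u\lambda}{\longrightarrow}\Sigma^{-\sigma}\I\]
An equivariant null-homotopy of $u\lambda$ therefore gives a map of cofiber sequences of spectra with involution
\[\begin{array}{ccccc}
\Kinf(\OO)&\longrightarrow&F&\longrightarrow&C\\
\big\downarrow{\scriptstyle\alpha}&&\big\downarrow{\scriptstyle\simeq}&&\big\downarrow{\scriptstyle\gamma}\\
\Sigma^{-\sigma}\I Q&\longrightarrow&\Sigma^{-\sigma}\I Y&\longrightarrow&\Sigma^{-\sigma}\I\K(\OO)
\end{array}\]
The cofiber $D$ of $\alpha$ is equivalent to the fiber of $\gamma$. We show that $D$ is contractible by bounding it from both sides with Lemma \ref{low}.

The source and the target of $\gamma$ have no homotopy in degrees $n\geq0$. On $\pi_{-1}$ the map $\gamma$ is a homomorphism $\Z_2\to\Hom(\K_0(\OO),\Z_2)=\Z_2$. It sends the generator of part 2) of the lemma to its Hasse invariant, so it is an isomorphism. Hence $\pi_nD=0$ for $n\geq-1$.

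By parts 1) and 3) and by (\ref{uct}), the source and the target of $\alpha$ have no homotopy in degrees $n<-2$. In degree $-2$ the target is $\Hom(\pi_1Q,\Z_2)$. This group embeds in $\Hom(\pi_1Y,\Z_2)$ as the span of the valuations. By part 3) the map $\alpha$ sends $\chi_v$ to $\pm v$, so it is surjective on $\pi_{-2}$. Hence $\pi_nD=0$ for $n\leq-2$.
\end{proof}

\subsection{The Tate construction and quadratic $L$-theory}\label{sectate}

Let $A$ be one of $\Sph$, $\OO$, $\OO_v$ or $k_v$. By Lemma \ref{unram}
\[\Lq(A)\simeq\hofib\big(\Lq(A)\to\Lq(A_W)^{h\Z}\big)\qquad\Kinf(A)\simeq\hofib\big(\K(A)\to\K(A_W)^{h\Z}\big)\]
Hence $\Xi$ induces a map $\xi_A\colon\Lq(A)\to\Kinf(A)^t$. It lifts $\Xi\colon\Lq(A)\to\K(A)^t$, and it is natural for maps between these rings.

\begin{prop}\label{tate}
The map $\xi_A$ is a $2$-adic equivalence.
\end{prop}

\begin{proof}
By \ref{hm} and \ref{lq}, reduction identifies $\xi_{\OO_v}$ with $\xi_{k_v}$. The spectrum $\Kinf(k_v)$ is $\Sigma^{-2}H\Z_2$. Its involution is trivial, as its homotopy group is a quotient of $\K_0((k_v)_W)$. So the source and the target of $\xi_{k_v}$ have $\Z/2$ in even degrees and zero in odd degrees. By the $2$-periodicity in \ref{xi}, it is enough to see that $\xi_{\OO_v}$ is non-zero on $\pi_0$.

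The norm form of the unramified quadratic extension of $\OO_v$ is a unimodular quadratic form which is anisotropic over $E_v$. It is thus non-zero in the finite $2$-group $\Ls_0(E_v)$, and by \ref{hlp} it is non-zero in $\pi_0\K(E_v)^t$. Since $\xi$ lifts $\Xi$, its image under $\xi_{\OO_v}$ is non-zero. This proves the cases $\OO_v$ and $k_v$.

For $\OO$ it now suffices to show that $\Xi$ induces a $2$-adic equivalence
\[\hofib\Big(\Lq(\OO)\to\prod_v\Lq(\OO_v)\Big)\longrightarrow\hofib\Big(\K(\OO)\to\prod_v\K(\OO_v)\Big)^t\]
The rings $\OO$ and $\prod_v\OO_v$ have the same $2$-power torsion perfect complexes, and inverting $2$ is surjective on $\K_0$ for both. By the localization sequences in $K$-theory and $L$-theory \cite{CDH3}, neither fiber changes when $2$ is inverted. After inverting $2$ we have $\Lq=\Ls$, and the claim follows from \ref{hlp}.

Finally $\xi_{\Sph}$ is equivalent to $\xi_{\Z}$, by \ref{dgm} and \ref{lq}.
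\end{proof}

\begin{proof}[Proof of Theorem $A$, second part]
The spectrum $Y^t$ is rational, so $\I(Q^t)\simeq\Sigma^{-1}\I(\K(\OO)^t)$. Since $Q$ is bounded above, Proposition \ref{tate}, the first part of the theorem, Lemma \ref{dualtate} and \ref{hlp} give
\[\Lq(\OO)^{\wedge}_2\simeq\Kinf(\OO)^t\simeq(\I Q)^t\simeq\Sigma\I(Q^t)\simeq\I\big(\K(\OO)^t\big)\simeq\I\,\Ls(\OO)\qedhere\]
\end{proof}

\section{The involution on the $K$-theory of simply connected spaces}

We now specialize to $\OO=\Z$. Section \ref{secZ} rewrites Theorem $A$ in terms of topological $K$-theory, and Section \ref{secspaces} transports the result to ring spectra.

\subsection{The fiber of the trace for the integers}\label{secZ}

By (\ref{per}) there are equivariant equivalences
\[\Sigma^{1-\sigma}\I\KRR\simeq\Sigma^{5-\sigma}\KRR\simeq\Sigma^{-2}\KRR\qquad\quad\Sigma^{1-\sigma}\I KO\simeq\Sigma^{5-\sigma}KO\simeq\Sigma^{1+3\sigma}KO\]
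We use them to regard $\Sigma^{1-\sigma}\I(d)$ as a map $\Sigma^{-2}\KRR\to\Sigma^{1+3\sigma}KO$.

\begin{proof}[Proof of Theorem $B$]
The map $\K(\Z)\to Y(\Z)\to KO$ lifts equivariantly to $ko$. Let $V$ be the fiber of $\K(\Z)\to ko$. It maps to the fiber $\Sigma^{-1}\KRR$ of $Y(\Z)\to KO$, and this map is an isomorphism on $\pi_n$ for $n\geq2$ because $\K(\Z)\to Y(\Z)$ is. The map $\K(\Z)\to ko$ is an isomorphism on $\pi_0$ and $\pi_1$. It is surjective on $\pi_2$ by Proposition \ref{bok}, as $\pi_2KU$ is torsion free. Hence $\pi_nV=0$ for $n\leq1$, and $V\simeq\Sigma^{-1}\tau_{\geq4}\KRR$.

Taking cofibers we obtain an equivariant cofiber sequence
\[Q\longrightarrow\tau_{\leq-4}KO\longrightarrow\tau_{\leq2}\KRR\]
whose second map is compatible with $d$. The groups $\pi_{-4}KO$ and $\pi_2KU$ are free. So by (\ref{uct}) the Anderson duals of these two truncations are the connective covers $\tau_{\geq4}\I KO$ and $\tau_{\geq-2}\I\KRR$. Applying $\Sigma^{-\sigma}\I$ and Theorem $A$ gives the cofiber sequence of the statement, with $\delta$ a lift of $\Sigma^{1-\sigma}\I(d)$.

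It remains to show that the lift is unique. Let $B=\tau_{\leq-1}\Sigma^{3\sigma}KO$ be the cofiber of $\Sigma^{3\sigma}ko\to\Sigma^{3\sigma}KO$. Two lifts differ by the image of a class in $\pi_0Z^h$, where $Z=\map(\Sigma^{-2}\kR,B)$. It is enough to show that every such class comes from an equivariant map $\Sigma^{-2}\kR\to\Sigma^{3\sigma}KO$.

We have $\pi_{-1}B=\pi_{-4}KO=\Z_2$ and $\pi_{-2}B=0$. It follows that $\pi_nZ=0$ for $n\geq2$, that $\pi_1Z=\Hom(\pi_0ku,\pi_{-4}KO)$, and that $\pi_0Z=H^1(ku;\Z_2)=0$. Realification maps $\pi_{-4}KU$ isomorphically onto $\pi_{-4}KO$. So the equivariant map
\[\kR\longrightarrow\KRR\simeq\Sigma^{2+2\sigma}\KRR\stackrel{r}{\longrightarrow}\Sigma^{2+2\sigma}KO\]
is adjoint to a map $S^\sigma\to\map(\Sigma^{-2}\kR,\Sigma^{3\sigma}KO)$ whose image generates $\pi_1Z$. The claim follows from Lemma \ref{adiv}.
\end{proof}

\begin{rem}\label{remarf}
The homotopy groups of $ko^t$ and $\kR^t$ are concentrated in degrees divisible by $4$, where they are $\Z_2$ and $\Z/2$ respectively (see \cite{DaMa} and \cite{HuKriz}). Theorem $B$ therefore gives
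\[\pi_n\Kinf(\Z)^t=\Z_2,\ 0,\ \Z/2,\ 0\qquad\mbox{for }n\equiv0,1,2,3\pmod 4\]
These are the completed surgery obstruction groups of the trivial group, as Proposition \ref{tate} requires. The proof of Theorem $B$ does not use that proposition, so this is an independent check on the twists.
\end{rem}

\subsection{Grothendieck--Witt theory and the Whitehead spectrum}\label{secspaces}

\begin{proof}[Proof of Theorem $C$]
The unit maps $A\leftarrow\Sph\to\Z$ preserve the dualities and are isomorphisms on $\pi_0$. By \ref{dgm} they induce equivalences of spectra with involution $\Kinf(A)\simeq\Kinf(\Sph)\simeq\Kinf(\Z)$. Part 1) now follows from Theorem $B$.

By \ref{lq} the map $\Lq(\Sph)\to\Lq(A)$ is an equivalence. Proposition \ref{tate} for $\Sph$ then identifies the completion of $\Xi\colon\Lq(A)\to\K(A)^t$ with the map $\Kinf(A)^t\to\K(A)^t$. By \ref{xi}
\[\GW^q(A)^{\wedge}_2\simeq\K(A)^h\times_{\K(A)^t}\Kinf(A)^t\]
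This pullback receives a map from $\Kinf(A)^h$, whose cofiber is the fiber of $\TC(A)^h\to\TC(A)^t$. That fiber is $\TC(A)_h$, which proves 2).

By \cite[Theorem C]{Hog} the splitting of \cite{BHM} refines to an equivariant equivalence $\TC(\Sph)\simeq\Sph\vee\Sigma^{\sigma}\CP$, with the first summand given by the unit. Part 1) for the sphere thus gives a cofiber sequence
\[\Sigma^{\sigma-1}\CP\stackrel{b}{\longrightarrow}\Kinf(\Z)\longrightarrow\Wh\]
Since $\Wh$ is connective, $b$ is an isomorphism on $\pi_{-2}$. So is the map $q$ of Theorem $B$, and we define $\theta=\Sigma^2(q\circ b)$. The cofibers of $b$, of $q\circ b$ and of $q$ form a cofiber sequence $\Wh\to\Sigma^{-2}P\to\Sigma^{1+3\sigma}ko$. This proves 3).
\end{proof}

We end with the equivariant form of the cohomology calculation of \cite{Rognes}. Cohomology has coefficients in $\F_2$, and we write $H^\ast(B\Z/2)=\F_2[w]$. Let $J$ be the kernel of
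\[\theta^\ast\colon H^\ast(\kR_h)\longrightarrow H^\ast\big((\Sigma^{1+\sigma}\CP)_h\big)\]

\begin{cor}\label{corcoh}
The module $H^\ast(\Wh_h)$ is free over $\F_2[w]$, and there is an extension of modules over $\F_2[w]$ and the Steenrod algebra
\[0\longrightarrow\Sigma^{-2}J\longrightarrow H^\ast(\Wh_h)\longrightarrow H^\ast(ko)\otimes\widetilde{H}^\ast(\mathbb{R}P^{\infty}/\mathbb{R}P^2)\longrightarrow0\]
The map $\theta^\ast$ is surjective, and it is determined by preserving the class of degree zero.
\end{cor}

\begin{proof}
The cohomologies of $ku$, $ko$ and $\CP$ are cyclic over the Steenrod algebra. For $\CP$ this holds because $Sq^{2i}$ of the Thom class is non-zero for every $i$. The bottom class of a spectrum with involution extends to the homotopy orbits if it is invariant. So the cohomologies of $\kR_h$, $(\Sigma^{3\sigma}ko)_h$ and $(\Sigma^{1+\sigma}\CP)_h$ are free over $\F_2[w]$, and they are generated by their bottom classes under $w$ and the Steenrod operations. This proves the last claim, and shows that $H^\ast(P_h)=J$ is free over $\F_2[w]$.

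Below degree $6$ the spectra $ku$ and $\Sigma^2\CP$ have cohomology of the same rank. Hence $H^\ast(P)$ starts in degree $6$, and $H^6(P_h)$ injects into $H^6(P)$. The spectrum $\Wh$ is $2$-connected with $\pi_3\Wh=\Z/2$ \cite{Rognes}. So in the sequence of part 3) of Theorem $C$, the bottom class of $\Sigma^{3}ko$ has trivial coboundary in $H^4(\Sigma^{-2}P)$. By the injectivity just noted the same is true on homotopy orbits. As this class is a generator, the coboundary vanishes in all degrees. The extension follows, and its outer terms are free over $\F_2[w]$.
\end{proof}

\section{Appendix}

\subsection{Involutions on the free $KO$-module of rank one}

The following was used in Proposition \ref{rigidity}.

\begin{prop}\label{picKO}
Let $M$ be a $KO$-module with involution whose underlying module is free of rank one. Then $M\simeq\Sigma^{k(\sigma-1)}KO$ for a unique $k$ in $\{0,1,2,3\}$.
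\end{prop}

\begin{proof}
The four modules are distinct, since their Tate constructions are $\Sigma^{-k}KO^t$. It is therefore enough to show that there are at most four equivalence classes.

The involution on $KO$ is trivial, so the classes form the group $(gl_1KO)^1(B\Z/2)$ of homotopy classes of maps $B\Z/2\to BGL_1(KO)$. The spectrum $gl_1KO$ has $\pi_0=\Z_2^\times$ and $\pi_1=\Z/2$. By the Adams--Priddy uniqueness theorem \cite{AP}, its cover $\tau_{\geq2}gl_1KO$ is equivalent to $bso=\tau_{\geq2}KO$. The groups $H^1(B\Z/2;\Z_2^\times)$ and $H^2(B\Z/2;\Z/2)$ have order two. So it suffices to prove that $bso^1(B\Z/2)=0$.

Let $bo=\tau_{\geq1}KO$. The first Stiefel--Whitney class $bo^0(B\Z/2)\to H^1(B\Z/2;\Z/2)$ and the rank $ko^0(B\Z/2)\to H^0(B\Z/2;\Z_2)$ are surjective. Hence there are injections
\[bso^1(B\Z/2)\hookrightarrow bo^1(B\Z/2)\hookrightarrow ko^1(B\Z/2)\cong KO^1(B\Z/2)\]
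where the isomorphism holds because $KO/ko$ has no homotopy above degree $-4$. By the Atiyah--Segal theorem $KO^\ast(B\Z/2)$ is a free $KO^\ast$-module on two generators of degree zero. As $\pi_{-1}KO=0$, the last group vanishes.
\end{proof}

\end{document}
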